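\documentclass[10pt]{article}
\usepackage{cite}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bbJ}{{\mathbb J}}

\title{Periodic solutions of a parabolic problem with hysteresis:\\
a short proof of their classification and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurevich and Tikhomirov found all periodic solutions with two switchings per
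period of a multidimensional thermostat model and gave a spectral criterion
for their stability. We give a short self-contained proof of both results.
A reflection reduces the problem to a single affine flow. The symmetry of
periodic solutions then follows from the heat balance, and the stability
analysis rests on one estimate of a hitting time. No invariant subsystem,
implicit function theorem, or determinant is needed. The sensor may have
infinitely many Fourier modes.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The relay with two thresholds is one of the basic models of
hysteresis~\cite{KP,Visintin}. When it controls a linear system, it tends to
produce oscillations, and one wants to find them and to decide which of them
are stable.

Here the controlled system is the heat equation in a bounded domain $Q$. The
relay reads a weighted mean $\hat v(t)=\int_Q m(x)v(x,t)\,dx$ of the
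temperature. It supplies the flux $K(x)$ through the boundary until $\hat v$
rises to a threshold $\beta$, then the flux $-K(x)$ until $\hat v$ falls to a
threshold $\alpha<\beta$, and so on.

Parabolic equations with relay control were studied by Kolesov~\cite{Kolesov},
and thermostat models of the above type go back to Glashoff and
Sprekels~\cite{GS}. For periodic solutions on an interval,
see~\cite{Pruess,FJ,EPT}. Multidimensional domains were treated in~\cite{GJS}
and, by the Fourier method, in~\cite{G}. Stability for related equations with
delay was studied in~\cite{GR}.

The main result of Gurevich and Tikhomirov~\cite{GT} has two parts. First,
every periodic solution with two switchings per period is symmetric, and all
such solutions are determined by two explicit scalar
functions~\cite[Theorem~4.1]{GT}. Second, if such a solution meets the
thresholds transversally, then its stability can be read off the eigenvalues
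of an explicit matrix~\cite[Theorem~4.5]{GT}.

Most of the work lies in the second part. In~\cite{GT}, the Fourier modes are
split into a guiding and a guided subsystem, and stability is transferred from
the former to the whole system (Theorems~3.2--3.4). The guiding Poincar\'e map
is then projected and linearized, and a determinant is evaluated (Theorem~4.4
and Lemmas~4.5--4.7). The argument also takes from~\cite{G} the continuous
differentiability of the Poincar\'e maps near the orbit, the formula for their
derivative, a Lipschitz estimate along the orbit, and the passage from fixed
points to orbits.

In this paper, we prove both parts in full, using no result of~\cite{GT}
or~\cite{G}. The proof rests on three observations.
\begin{enumerate}
\item A reflection turns cooling into heating. This leaves one flow, one
threshold, and one return map.
\item Under this flow, the distance between two solutions does not increase.
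Hence a scalar inequality along the periodic orbit controls the switching
moment of every nearby solution. This gives both the linearization and the
passage between fixed points and orbits, directly in $H^1(Q)$. We never need
the return map to be continuous off the orbit.
\item The Neumann heat semigroup conserves the total heat and fixes only the
constants. This gives the symmetry and also excludes the eigenvalue $1$.
\end{enumerate}

Several ingredients are classical for finite-dimensional relay systems. Exact
conditions for symmetric oscillations go back to Hamel and Tsypkin
(see~\cite{Tsypkin}). For the half-period map and the form~\eqref{eqL} of its
linearization, see \AA str\"om~\cite{Astrom} and also~\cite{GMD,VG}.
Gon\c calves, Megretski, and Dahleh~\cite{GMD} express the deviation from the
cycle exactly through the switching moment, as we do in~\eqref{eqExact}.
Lemma~\ref{lLinear} is the usual principle of linearized stability
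(cf.~\cite[Sec.~5.1]{Henry}), whose proof we include for completeness. Our
contribution is the short route from these ideas to the theorems for the
parabolic problem.

Section~\ref{secSetting} contains the setting and the reduction to one flow.
In Sec.~\ref{secPeriodic}, we classify the periodic solutions
(Theorem~\ref{tClass}). In Sec.~\ref{secStability}, we prove the stability
criterion (Theorem~\ref{tStab}). The conditional stability theorem
of~\cite{GT}, which is no longer a step of the proof, is recovered there as a
corollary. We do not revisit the results of~\cite{GT} on conditional
attraction, bifurcations, or small $\beta-\alpha$.

Finally, our hypotheses are somewhat weaker than those of~\cite{GT}. We assume
$m\in L_2(Q)$ instead of $m\in H^1(Q)$. Moreover, one argument covers both
finitely and infinitely many nonzero modes of $m$; the latter case is outlined
in a remark in~\cite{GT}.

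\section{Setting of the Problem. Reduction to One Flow}\label{secSetting}

\subsection{Setting of the problem}

Throughout, $Q$ is a smooth bounded domain in $\mathbb R^n$ with outward
normal $\nu$, and $\|\cdot\|$ is the norm in $H^1=H^1(Q)$. The data are
$K\in H^{1/2}(\partial Q)$, $m\in L_2(Q)$, and $\alpha<\beta$. We call
$\hat\phi=\int_Q m\phi\,dx$ the {\it mean} of $\phi$. Thus
$|\hat\phi|\le M\|\phi\|$, where $M=\|m\|_{L_2}$. The problem is
\begin{equation}\label{eqProblem}
v_t=\Delta v\ \text{ in }Q,\qquad
\frac{\partial v}{\partial\nu}=K\,\cH(\hat v)(t)\ \text{ on }\partial Q,\qquad
v(0)=\phi\in H^1 .
\end{equation}
The relay $\cH(\hat v)$ starts at $1$ if $\hat\phi<\beta$ and at $-1$
otherwise. From the value $1$, it jumps to $-1$ as soon as $\hat v=\beta$.
From the value $-1$, it jumps to $1$ as soon as $\hat v=\alpha$. It is
right-continuous, and its jump times $t_1<t_2<\dots$ are the {\it switching
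moments}. We put $t_0=0$.

Solutions are sought in the class $v\in L_2((0,T);H^2)$,
$v_t\in L_2((0,T);L_2)$ for all $T>0$. Such functions are continuous in $t$
with values in $H^1$. As in~\cite{GT}, the following is a standing assumption.

\begin{condition}\label{condKm}
$\int_{\partial Q}K\,d\Gamma>0$ and $\int_Q m\,dx>0$.
\end{condition}

\subsection{The heating flow}

We need only standard facts about the linear Neumann problem~\cite{LM}. Let
$0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, and
let $e_j$ be real $L_2$-orthonormal eigenfunctions, with $e_0$ a positive
constant. Subscripts denote Fourier coefficients, so that
$\|w\|^2=\sum(1+\lambda_j)|w_j|^2$ and $\hat w=\sum m_jw_j$. We also put
$K_j=\int_{\partial Q}Ke_j\,d\Gamma$. Condition~\ref{condKm} says that
$m_0,K_0>0$.

The heat semigroup $S_tw=\sum e^{-\lambda_jt}w_je_j$ satisfies
$\|S_tw\|\le\|w\|$. For $t>0$, the operator $S_t$ is compact in $H^1$ and is
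smooth in $t$ in the operator norm. It preserves $w_0$ and fixes only the
constants. Since $m_0\ne0$, we have, for $t>0$,
\begin{equation}\label{eqRigid}
S_tw=w,\quad \hat w=0\qquad\Longrightarrow\qquad w=0 .
\end{equation}

Let $g\in H^2$ solve the problem $\Delta g=K_0e_0$,
$\partial g/\partial\nu=K$, $g_0=0$. It exists because
$\int_QK_0e_0\,dx=\int_{\partial Q}K\,d\Gamma$, and Green's formula gives
$g_j=K_j/\lambda_j$ for $j\ge1$. The unique solution of the heat equation with
the flux $K$ and the initial value $\phi$ is
\begin{equation}\label{eqFlow}
\Phi_t\phi=g+tK_0e_0+S_t(\phi-g).
\end{equation}
We call $\Phi_t$ the {\it heating flow}. It is affine and obeys the heat
balance:
\begin{equation}\label{eqAffine}
\Phi_t(\phi+w)=\Phi_t\phi+S_tw,\qquad (\Phi_t\phi)_0=\phi_0+K_0t .
\end{equation}

\subsection{Reflection and the half-period map}

Set
$$
R\phi=\gamma-\phi,\qquad \gamma=(\alpha+\beta)\Big/\!\int_Qm\,dx .
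$$
This isometric involution reverses the boundary flux. It also interchanges the
thresholds, since $\widehat{R\phi}=\alpha+\beta-\hat\phi$. For
$\hat\phi<\beta$, define
$$
\tau(\phi)=\min\{t>0:\widehat{\Phi_t\phi}=\beta\},\qquad
P\phi=R\,\Phi_{\tau(\phi)}\phi .
$$
The minimum exists because $\widehat{\Phi_t\phi}=m_0K_0t+O(1)$. The mean of
$P\phi$ is $\alpha$, so the {\it half-period map} $P$ can be iterated.

Given a solution $v$ of~\eqref{eqProblem}, put $u(t)=v(t)$ when
$\cH(\hat v)(t)=1$ and $u(t)=Rv(t)$ otherwise. Then $u$ follows the heating
flow until its mean reaches $\beta$, is reflected, and starts again:
\begin{equation}\label{eqFold}
u(t_k)=P^ku(0),\qquad t_{k+1}-t_k=\tau(u(t_k)),\qquad
u(t)=\Phi_{t-t_k}u(t_k)\quad(t_k\le t<t_{k+1}).
\end{equation}

\begin{remark}
Formulas~\eqref{eqFold} show that the solution is unique. They also construct
it for all $t\ge0$, because $t_k\to\infty$. Indeed, the coefficients of the
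function $v$ so constructed satisfy
\begin{equation}\label{eqModes}
\dot v_j=-\lambda_jv_j+K_j\cH(\hat v).
\end{equation}
Hence $|v_j|\le\max(|\phi_j|,|g_j|)$ for $j\ge1$, and each $v_j$, $j\ge0$, is
Lipschitz. The series $\hat v=\sum m_jv_j$ therefore converges uniformly, and
its sum is uniformly continuous. As it changes by $\beta-\alpha$ between
consecutive switching moments, these moments cannot accumulate.
\end{remark}

\section{Symmetric Periodic Solutions}\label{secPeriodic}

\begin{definition}
A solution $z$ of~\eqref{eqProblem} is {\it $(s,\sigma)$-periodic}, or simply
{\it periodic}, if $\hat z(0)=\alpha$, its first two switching moments are $s$
and $s+\sigma$, and $z(s+\sigma)=z(0)$.
\end{definition}

By~\eqref{eqFold}, this means that $\psi=z(0)$ satisfies $P^2\psi=\psi$, with
$s=\tau(\psi)$ and $\sigma=\tau(P\psi)$. The two {\it characteristic
functions} of~\cite{GT} are
\begin{align*}
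H(t,s)&=m_0K_0(t-s)+2\sum_{j\ge1}\frac{m_jK_j}{\lambda_j}\,
\frac{e^{-\lambda_js}-e^{-\lambda_jt}}{1+e^{-\lambda_js}},\\
F(s)&=-H(0,s)=m_0K_0s+2\sum_{j\ge1}\frac{m_jK_j}{\lambda_j}
\tanh\frac{\lambda_js}{2}.
\end{align*}

\begin{theorem}\label{tClass}
\begin{enumerate}
\item Every $(s,\sigma)$-periodic solution is symmetric: $\sigma=s$ and
$z(t+s)=Rz(t)$. In particular, $z_j(s)=-z_j(0)$ for $j\ge1$.
\item A periodic solution with half-period $s>0$ exists if and only if
\begin{equation}\label{eqChar}
F(s)=\beta-\alpha\qquad\text{and}\qquad H(t,s)<0\ \text{ for all }t\in(0,s).
\end{equation}
It is then unique, and its coefficients on $[0,s]$ are given by~\eqref{eqY}
below. For every other positive root of $F(s)=\beta-\alpha$, the function
$H(\cdot,s)$ has a zero in $(0,s)$.
\item The equation $F(s)=\beta-\alpha$ has finitely many positive roots. Thus
there are at most finitely many periodic solutions.
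\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\psi=z(0)$ and $\chi=P\psi$. Subtracting $\chi=R\Phi_s\psi$ from
$\psi=R\Phi_\sigma\chi$, we get
$$
\psi-\chi=\Phi_s\psi-\Phi_\sigma\chi .
$$
By~\eqref{eqAffine}, the zeroth coefficients give $s=\sigma$, and then the
equality reads $\psi-\chi=S_s(\psi-\chi)$. Both $\psi$ and $\chi$ have mean
$\alpha$, so $\chi=\psi$ by~\eqref{eqRigid}. Hence $u$ in~\eqref{eqFold} has
period $s$, which is assertion~1.

2. It remains to find the fixed points of $P$. For a given $s>0$, the equation
$\psi=R\Phi_s\psi$ has the form $(I+S_s)\psi=\gamma-\Phi_s0$, so it has exactly
one solution in $H^1$. Solving it coefficientwise, we find for
$y(t)=\Phi_t\psi$ that
\begin{equation}\label{eqY}
y_0(t)=\frac{\alpha+\beta}{2m_0}+K_0\Big(t-\frac s2\Big),\qquad
y_j(t)=\frac{K_j}{\lambda_j}
\Big(1-\frac{2e^{-\lambda_jt}}{1+e^{-\lambda_js}}\Big)\quad(j\ge1).
\end{equation}
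Therefore,
$$
\hat y(t)-\hat y(s)=H(t,s),\qquad \hat y(s)-\hat y(0)=F(s),\qquad
\hat y(s)+\hat y(0)=\alpha+\beta .
$$
Now $\psi$ is a fixed point of $P$ with $\tau(\psi)=s$ exactly when
$\hat y(s)=\beta$ and $\hat y<\beta$ on $[0,s)$. By these three equalities,
this is~\eqref{eqChar}. For any other positive root of $F(s)=\beta-\alpha$, we
have $H(0,s)<0\le H(t,s)$ for some $t\in(0,s)$, and continuity gives a zero.

3. We have $\sum|m_jg_j|<\infty$, and the functions $\tanh(\lambda_js/2)$ are
bounded uniformly in $j\ge1$ on $[0,\infty)$ and on each half-plane
$\Re s\ge\varepsilon>0$. Hence $F$ is analytic for $s>0$, $F(0+)=0$, and
$F(s)\to\infty$ as $s\to\infty$. The roots are thus isolated and lie in a
compact subset of $(0,\infty)$.
\end{proof}

\section{Stability of Periodic Solutions}\label{secStability}

\subsection{The stability criterion}

Fix a periodic solution $z$ with half-period $s$. Let $\psi=z(0)$, and let
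$y(t)=\Phi_t\psi$ for {\it all} $t\ge0$. The orbit of $z$ consists of the arcs
$\Gamma_1=y([0,s])$ and $\Gamma_2=R\Gamma_1$. For a solution $v$
of~\eqref{eqProblem}, let $d(t)$ be the distance from $v(t)$ to $\Gamma_1$ if
$\cH(\hat v)(t)=1$, and to $\Gamma_2$ otherwise. Since $R$ is an isometry,
$$
d(t)=\dist(u(t),\Gamma_1).
$$

\begin{definition}\label{defStab}
The solution $z$ is {\it stable} if, for each $\varepsilon>0$, there is
$\delta>0$ such that $d(0)<\delta$ implies $d(t)<\varepsilon$ for all $t\ge0$.
Otherwise it is {\it unstable}. It is {\it uniformly exponentially stable} if
it is stable and there are $C,\delta>0$ and $q\in(0,1)$ such that
$d(0)<\delta$ implies $d(t)\le Cq^t$ for all $t\ge0$.
\end{definition}

The arcs are compact, so this is equivalent
to~\cite[Definitions~3.3 and~3.4]{GT}. The same terms apply to the fixed point
$\psi$ of $P$, with $\|P^k\phi-\psi\|$, $k=0,1,\dots$, in place of $d(t)$.

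Let $p=\dot y(s)\in H^1$ be the velocity at the switching moment.
By~\eqref{eqY},
$$
p_j=\frac{2K_je^{-\lambda_js}}{1+e^{-\lambda_js}}\quad(j\ge0),\qquad
\hat p=\sum_{j\ge0}m_jp_j .
$$
The number $\hat p$ is denoted by $Q(s)$ in~\cite{GT}. Assuming $\hat p>0$, put
$\bbJ=\{j\ge1:m_j\ne0\}$ and
$$
\bA=\Big(e^{-\lambda_js}\delta_{jk}
+\frac{p_j\,m_k(1-e^{-\lambda_ks})}{\hat p}\Big)_{j,k\in\bbJ}.
$$
This matrix acts on complex sequences with
$\sum_{j\in\bbJ}(1+\lambda_j)|w_j|^2<\infty$. For $\bbJ=\{1,\dots,N\}$, it is
the matrix of~\cite[Theorem~4.5]{GT}. Here $\bbJ$ may also be infinite or
empty.

\begin{theorem}\label{tStab}
Let $\hat p>0$.
\begin{enumerate}
\item The number $1$ is not an eigenvalue of $\bA$.
\item If every eigenvalue $\mu$ of $\bA$ satisfies $|\mu|<1$, then $z$ is
uniformly exponentially stable.
\item If $\bA$ has an eigenvalue with $|\mu|>1$, then $z$ is unstable.
\end{enumerate}
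\end{theorem}

From now on, we assume that $\hat p>0$.

\subsection{One passage to the threshold}

Let $\pi$ be the projection along $p$ onto the functions of zero mean. Define a
compact operator $L$ in $H^1$ by
\begin{equation}\label{eqL}
L=\pi S_s,\qquad \pi w=w-\frac{\hat w}{\hat p}\,p .
\end{equation}
The next lemma contains all the estimates that we need for the parabolic
problem.

\begin{lemma}\label{lPassage}
There are $C,\delta>0$ with the following property. If $\phi=y(\theta)+w$,
where $\theta\in[0,s]$, $\|w\|\le\delta$, and $\hat\phi<\beta$, then
\begin{gather}
|\theta+\tau(\phi)-s|\le C\|w\|\le s/2,\label{eqTime}\\
\|P\phi-\psi\|\le C\|w\|,\qquad
\dist(\Phi_t\phi,\Gamma_1)\le C\|w\|\quad(0\le t\le\tau(\phi)).\label{eqTube}
\end{gather}
If $\theta=0$, then also
\begin{equation}\label{eqTaylor}
\|P(\psi+w)-\psi+Lw\|\le C\|w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
1. The quotient $(\hat y(t)-\beta)/(t-s)$, extended by $\hat p$ at $t=s$, is
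continuous for $t\ge0$ and positive on $[0,s]$. Hence it is at least some
$c>0$ on an interval $[0,s']$ with $s'>s$. By~\eqref{eqAffine},
\begin{equation}\label{eqCompare}
\Phi_t\phi=y(\theta+t)+S_tw,\qquad \|S_tw\|\le\|w\| .
\end{equation}
If $M\delta\le c(s'-s)$, then the mean of $\Phi_t\phi$ is at least $\beta$ for
$t=s'-\theta$. Thus $\tau=\tau(\phi)$ satisfies $\theta+\tau\le s'$, and so
$$
c\,|\theta+\tau-s|\le|\hat y(\theta+\tau)-\beta|=|\widehat{S_\tau w}|\le M\|w\| .
$$
This gives~\eqref{eqTime} for small $\delta$.

2. Since $\psi=Ry(s)$ and $P\phi=R\Phi_\tau\phi$, we have
\begin{equation}\label{eqExact}
\psi-P\phi=S_\tau w+y(\theta+\tau)-y(s).
\end{equation}
The function $y$ is smooth near $s$. By~\eqref{eqTime}, it differs from $y(s)$
by $O(\|w\|)$ between the moments $s$ and $\theta+\tau$. Hence~\eqref{eqExact}
and~\eqref{eqCompare} give the two estimates in~\eqref{eqTube}.

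3. Let $\theta=0$. Expanding~\eqref{eqExact} at $\tau=s$ and
using~\eqref{eqTime}, we get
$$
\psi-P\phi=S_sw+(\tau-s)p+O(\|w\|^2).
$$
Apply $\pi$. It annihilates $p$ and preserves the left-hand side, whose mean is
zero. The result is~\eqref{eqTaylor}.
\end{proof}

\begin{lemma}\label{lOrbit}
The solution $z$ is stable {\rm(}uniformly exponentially stable{\rm)} if and
only if the fixed point $\psi$ of $P$ is.
\end{lemma}

\begin{proof}
We always have $d(t_k)\le\|u(t_k)-\psi\|$. If $d(t_k)\le\delta$, apply
Lemma~\ref{lPassage} to $u(t_k)$ and a nearest point $y(\theta)$ of
$\Gamma_1$. This gives $t_{k+1}-t_k\le2s$ and
\begin{equation}\label{eqStep}
\|u(t_{k+1})-\psi\|\le Cd(t_k),\qquad d(t)\le Cd(t_k)\quad(t_k\le t<t_{k+1}).
\end{equation}

1. Let $\psi$ be stable and $d(0)$ small. By~\eqref{eqStep}, $u(t_1)$ is close
to $\psi$. Hence so are all $u(t_k)=P^{k-1}u(t_1)$, $k\ge1$, and $d(t)$ is
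uniformly small by~\eqref{eqStep}. A bound $O(q^k)$ for $\|u(t_k)-\psi\|$ gives
$d(t)=O(q^{t/(2s)})$, because $t_{k+1}\le2s(k+1)$.

2. Let $z$ be stable and $v(0)=\phi$ close to $\psi$. Then all $d(t_k)$ are
small, so all $P^k\phi=u(t_k)$ are close to $\psi$ by~\eqref{eqStep}.
Now~\eqref{eqTime} with $\theta=0$ yields $t_k\ge ks/2$. Hence a bound
$d(t)=O(q^t)$ gives $\|P^k\phi-\psi\|=O(q^{ks/2})$.
\end{proof}

\subsection{Proof of the criterion}

Let $r$ be the spectral radius of $L$ in the complexification of $H^1$. Since
$L$ is compact, either $r=0$ or $r$ is the modulus of an eigenvalue.

\begin{lemma}\label{lLinear}
The fixed point $\psi$ is uniformly exponentially stable if $r<1$ and unstable
if $r>1$.
\end{lemma}

\begin{proof}
Put $w^k=P^k\phi-\psi$. By~\eqref{eqTaylor},
$\|w^{k+1}+Lw^k\|\le C\|w^k\|^2$ whenever $w^k$ is small.

1. Let $r<a<1$. In the equivalent norm $|w|=\sup_{k\ge0}a^{-k}\|L^kw\|$, we
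have $|Lw|\le a|w|$. Hence $|w^{k+1}|\le\frac{1+a}2|w^k|$ for all $k$ if $w^0$
is small.

2. Let $r>1$, and let $-L\xi=\mu\xi$ with $|\mu|=r$ and $\xi\ne0$. Multiply
$\xi$ by a complex number so that
$\|\Re\xi\|=\max_{|\zeta|=1}\|\Re(\zeta\xi)\|=1$. For a small $\eta>0$ and an
integer $N\ge1$, take $w^0=\eta\,\Re(\mu^{-N}\xi)$. Then
$\|L^kw^0\|\le\eta_k:=\eta r^{k-N}$, with equality for $k=N$. We claim that
$$
\|w^k-(-L)^kw^0\|\le\eta_k/2\qquad(0\le k\le N).
$$
Indeed, if this holds for all $i<k$, then $\|w^i\|\le2\eta_i\le2\eta$, and the
left-hand side is at most
$$
\sum_{i<k}\|L^{k-1-i}\|\cdot4C\eta_i^2
\le4C\eta_k^2\sum_{l\ge0}\|L^l\|\,r^{-2l-2}.
$$
The series converges because $r^2>r$. So the claim holds for a sufficiently
small $\eta$ independent of $N$. Thus $\|w^0\|\le\eta r^{-N}$ and
$\|w^N\|\ge\eta/2$, where $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tStab}]
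1. We show that $L$ and $\bA$ have the same eigenvalues in the region
$|\mu|\ge1$. The range of $L$ lies in the hyperplane $\hat w=0$, and hence so
do the eigenvectors in question. Since $m_0\ne0$, the numbers $w_j$, $j\ge1$,
are coordinates on this hyperplane. There $S_sw$ and $S_sw-w$ have the same
mean, so
$$
(Lw)_j=e^{-\lambda_js}w_j
+\frac{p_j}{\hat p}\sum_{k\in\bbJ}m_k(1-e^{-\lambda_ks})w_k\qquad(j\ge1).
$$
This operator is block triangular. One diagonal block is $\bA$. The other is
${\rm diag}(e^{-\lambda_js})_{j\ge1,\,j\notin\bbJ}$, whose norm is at most
$e^{-\lambda_1s}<1$. This proves the claim.

2. Assertions 2 and 3 therefore concern the cases $r<1$ and $r>1$,
respectively. They follow from Lemmas~\ref{lLinear} and~\ref{lOrbit}.

3. Let $Lw=w$. Then $\hat w=0$ and $w=S_sw-bp$ for some number $b$. The zeroth
coefficients give $bK_0=0$. Hence $w=S_sw$, and $w=0$ by~\eqref{eqRigid}.
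Together with step~1, this proves assertion~1.
\end{proof}

\subsection{A corollary: conditional stability}

Equations~\eqref{eqModes} with $j\in\{0\}\cup\bbJ$ form a closed system, called
{\it guiding} in~\cite{GT}. Let $E$ be the orthogonal projection onto these
modes. It preserves the mean and commutes with $S_t$ and $R$. Consequently,
$\tau(\phi)=\tau(E\phi)$ and $EP\phi=EPE\phi$. The guiding system has the
heating flow~\eqref{eqFlow} with $Eg$ in place of $g$, the half-period map
$EP$, and the Poincar\'e map $(EP)^2$. We now recover~\cite[Theorem~3.4]{GT}.

\begin{corollary}
Let $\hat p>0$. If one of the following is stable {\rm(}uniformly exponentially
stable{\rm)}, then so are the other two: the solution $z$, the solution $Ez$ of
the guiding system, and the fixed point $E\psi$ of $(EP)^2$ in $EH^1$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lPassage} and~\ref{lOrbit} hold for the guiding system, with the
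same proofs. By the first estimate in~\eqref{eqTube}, the maps $EP$ and
$(EP)^2$ have the same stability properties at $E\psi$. So it suffices to
compare $P$ with $EP$.

Put $w^k=P^k\phi-\psi$. Then $Ew^k=(EP)^kE\phi-E\psi$, so both properties pass
from $P$ to $EP$. Conversely, suppose that all $Ew^k$ are small. Since
$\tau(\psi+w^k)=\tau(\psi+Ew^k)$, relations~\eqref{eqTime} and~\eqref{eqExact}
give
$$
\|(I-E)w^{k+1}\|\le e^{-\lambda_1s/2}\|(I-E)w^k\|+C'\|Ew^k\|
$$
with a constant $C'$. Iterating this inequality, we see that $(I-E)w^k$ stays
small if it is small for $k=0$, and that it decays geometrically if $Ew^k$
does. The bounds are uniform in $\phi$ near $\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Astrom} K.~J. \AA str\"om, Oscillations in systems with relay
feedback, in: {\it Adaptive Control, Filtering, and Signal Processing}, IMA
Vol. Math. Appl. {\bf 74}, Springer, New York, 1995, 1--25.

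\bibitem{EPT} A. Enin, P. Perstneva, S. Tikhomirov, Periodic solutions of
parabolic equations with hysteresis in the dimension 1, {\it Zap. Nauchn. Sem.
POMI} {\bf 489} (2020), 36--54.

\bibitem{FJ} A. Friedman, L.-S. Jiang, Periodic solutions for a thermostat
control problem, {\it Comm. Partial Differential Equations} {\bf 13} (1988),
515--550.

\bibitem{GS} K. Glashoff, J. Sprekels, An application of Glicksberg's theorem
to set-valued integral equations arising in the theory of thermostats,
{\it SIAM J. Math. Anal.} {\bf 12} (1981), 477--486.

\bibitem{GMD} J.~M. Gon\c calves, A. Megretski, M.~A. Dahleh, Global stability
of relay feedback systems, {\it IEEE Trans. Automat. Control} {\bf 46} (2001),
550--562.

\bibitem{G} P. Gurevich, Periodic solutions of parabolic problems with
hysteresis on the boundary, {\it Discrete Contin. Dyn. Syst.} {\bf 29} (2011),
1041--1083.

\bibitem{GJS} P. Gurevich, W. J\"ager, A. Skubachevskii, On periodicity of
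solutions for thermocontrol problems with hysteresis-type switches,
{\it SIAM J. Math. Anal.} {\bf 41} (2009), 733--752.

\bibitem{GR} P. Gurevich, E. Ron, Stability of periodic solutions for
hysteresis-delay differential equations, arXiv:1710.07444.

\bibitem{GT} P. Gurevich, S. Tikhomirov, Symmetric periodic solutions of
parabolic problems with hysteresis, arXiv:1010.4064. Statement numbers refer
to this version.

\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. {\bf 840}, Springer, Berlin, 1981.

\bibitem{Kolesov} Yu.~S. Kolesov, Periodic solutions of relay systems with
distributed parameters, {\it Math. USSR-Sb.} {\bf 12} (1970), 343--367.

\bibitem{KP} M.~A. Krasnosel'skii, A.~V. Pokrovskii, {\it Systems with
Hysteresis}, Springer, Berlin, 1989.

\bibitem{LM} J.-L. Lions, E. Magenes, {\it Non-Homogeneous Boundary Value
Problems and Applications}, Vols.~I, II, Springer, Berlin, 1972.

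\bibitem{Pruess} J. Pr\"uss, Periodic solutions of the thermostat problem, in:
{\it Differential Equations in Banach Spaces}, Lecture Notes in Math.
{\bf 1223}, Springer, Berlin, 1986, 216--226.

\bibitem{Tsypkin} Ya.~Z. Tsypkin, {\it Relay Control Systems}, Cambridge
University Press, Cambridge, 1984.

\bibitem{VG} S. Varigonda, T.~T. Georgiou, Dynamics of relay relaxation
oscillators, {\it IEEE Trans. Automat. Control} {\bf 46} (2001), 65--77.

\bibitem{Visintin} A. Visintin, {\it Differential Models of Hysteresis},
Springer, Berlin, 1994.

\end{thebibliography}
\end{document}
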